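\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\om}{\omega}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bS}{{\bf\Sigma}}
\newcommand{\bP}{{\bf\Pi}}
\newcommand{\bD}{{\bf\Delta}}
\newcommand{\BL}[1]{{\bf BL}(#1)_\omega}
\newcommand{\rBL}[1]{\mbox{\bf r-}{\bf BL}(#1)_\omega}
\newcommand{\Can}{\{0,1\}^\omega}
\newcommand{\Run}{\mathrm{Run}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\Sep}{\mathrm{Sep}}
\newcommand{\inc}[1]{#1{+}{+}}
\newcommand{\dec}[1]{#1{-}{-}}
\newcommand{\lp}[1]{\mbox{\bf loop}\ #1{:}\ }
\newcommand{\pr}[1]{\mathsf{#1}}
\newcommand{\td}{\mathtt{d}}
\newcommand{\ti}{\mathtt{i}}
\newcommand{\ep}{\hfill$\square$}

\title{Borel ranks and Wadge degrees of\\ $\om$-languages of blind counter automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We determine how many blind counters, i.e.\ counters without zero test, a
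B\"uchi automaton needs to reach the topological complexity of Turing machines.
For the Borel hierarchy, one counter is enough. For the Wadge hierarchy, exactly
two are needed: every effective analytic set, Borel or not, is Wadge equivalent
to the $\om$-language of a real time automaton with two blind counters, and this
fails for one blind counter. The previous bound was four for both hierarchies.
We also show that the Borel ranks of these $\om$-languages, which are those of
the context free $\om$-languages, do not form an interval. Every non null
ordinal below $\delta^1_2$ is such a rank, but cofinally many ordinals below the
supremum $\gamma^1_2$ are not.
\end{abstract}

\noindent{\small{\bf Keywords:} blind counter B\"uchi automata; Petri nets;
context free $\om$-languages; Borel hierarchy; Borel ranks; Wadge hierarchy;
Wadge degrees.}

\section{Introduction}

Machines reading infinite words can be compared by locating their
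$\om$-languages in the Borel hierarchy, or in the much finer Wadge hierarchy.
Turing machines with a B\"uchi condition accept exactly the class $\Sigma^1_1$
of effective analytic sets \cite{Sta97}. Finkel proved in \cite{Fin06} that
every Borel set in this class is Wadge equivalent to the $\om$-language of a
real time B\"uchi automaton with one counter. Context free $\om$-languages
therefore have the same Borel ranks as $\Sigma^1_1$ sets. By a theorem of
Kechris, Marker and Sami \cite{KMS89}, the supremum of these ranks is the
ordinal $\gamma^1_2$.

The proof in \cite{Fin06} relies on zero tests. A counter without zero test is
called (partially) blind, and automata with $k$ blind counters correspond to
Petri nets with $k$ unbounded places. With one blind counter, Finkel and
Skrzypczak obtained a $\bS^0_3$-complete set \cite{FS14}, and Skrzypczak
obtained a $\bS^1_1$-complete set \cite{Skr18}. Finkel then extended the theorem
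of \cite{Fin06} to automata with four blind counters \cite{Fin17}; see also
\cite{FS21}. To our knowledge this is the best bound so far. The conclusion of
\cite{Fin17} asks for the Borel and Wadge hierarchies with fewer than four blind
counters. It asks in particular whether one blind counter can give a Borel set
of rank greater than $3$, or a set which is neither Borel nor
$\bS^1_1$-complete.

In this paper we find the optimal number of counters for both hierarchies.
Real time automata with \emph{one} blind counter already have the Borel
hierarchy of $\Sigma^1_1$ (Theorem~\ref{thm:borel}), and they accept a non Borel
set that is not $\bS^1_1$-complete as soon as $\Sigma^1_1$ contains one. Real
time automata with \emph{two} blind counters reach every Wadge degree of a
$\Sigma^1_1$ set, while one blind counter misses a degree of Borel rank $\om$
(Theorem~\ref{thm:wadge}). The result for two counters covers non Borel sets and
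needs no determinacy hypothesis.

We also answer a question left open in \cite{Fin06} and repeated in
\cite{FS21}: is every non null ordinal below $\gamma^1_2$ the Borel rank of a
$\Sigma^1_1$ set? The answer is negative (Theorem~\ref{thm:ranks}).

Several known ideas enter the proofs. As in \cite{Fin06}, our automata read
codes, and accept outright the words in which they detect a wrong code. The
codes are runs of counter machines with incrementing errors \cite{DL09}, which
Hofman and Totzke checked with one blind counter in \cite{HT14}. We control the
errors with a budget and with weak computations of a function and of its
inverse, as in \cite{Sch10}. The way a blind counter follows a descending
sequence in a linear order comes from \cite{Skr18}. The main new point is the
treatment of words with infinitely many errors. With two counters we reject
them. With one counter we arrange that their acceptance is a $\bD^0_4$ property.

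Sections~\ref{sec:aut} and~\ref{sec:bor} fix the definitions.
Section~\ref{sec:prog} introduces counter programs with faults. The Borel
hierarchy for one blind counter is treated in Section~\ref{sec:one}, the set of
Borel ranks in Section~\ref{sec:ranks}, and the Wadge hierarchy in
Section~\ref{sec:wadge}.

\section{Blind counter automata}\label{sec:aut}

Alphabets are finite and have at least two letters. The empty word is $\lambda$,
the prefix relation is $\sqsubseteq$, and $x[n]$ is the prefix of length $n$ of
$x$. For $L\subseteq\Sigma^\om$ and $v\in\Sigma^\star$ we put
$v^{-1}L=\{y\mid vy\in L\}$ and $L^-=\Sigma^\om-L$.

\begin{definition}
A \emph{B\"uchi automaton with $k$ blind counters} is a tuple
$\mathcal{A}=(K,\Sigma,\Delta,q_0,F)$, where $K$ is a finite set of states,
$q_0\in K$,
\[
\Delta\subseteq K\times(\Sigma\cup\{\lambda\})\times\{-1,0,1\}^k\times K,
\]
and $F\subseteq\Delta$ is the set of accepting transitions. A transition
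$(q,a,\tau,q')$ reads $a$ and leads from $(q,c)\in K\times\N^k$ to
$(q',c+\tau)$, provided that $c+\tau\in\N^k$. A word $x\in\Sigma^\om$ is in
$L(\mathcal{A})$ if some run from $(q_0,0,\ldots,0)$ reads all of $x$ and uses
accepting transitions infinitely often. The automaton is \emph{real time} if no
transition reads $\lambda$.
\end{definition}

Accepting transitions can be replaced by accepting states, by recording in the
state whether the last transition was accepting. We write $\BL{k}$ for the class
of $\om$-languages accepted with $k$ blind counters, and $\rBL{k}$ for the real
time class. Every member of $\rBL{1}$ is accepted by a real time $1$-counter
automaton in the sense of \cite{Fin06}, and so is context free. All these
classes are included in $\Sigma^1_1$.

\section{Borel hierarchy}\label{sec:bor}

The space $\Sigma^\om$ carries the Cantor topology. We use the standard notation
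$\bS^0_\alpha$, $\bP^0_\alpha$, $\bD^0_\alpha$ for the Borel classes, $\bS^1_1$
for the analytic sets, and lightface symbols for effective classes
\cite{Kec95,Mos09}. The \emph{rank} of a Borel set is the least $\alpha$ such
that it belongs to $\bS^0_\alpha\cup\bP^0_\alpha$. A set in a class
${\bf\Gamma}$ is \emph{${\bf\Gamma}$-complete} if every set in ${\bf\Gamma}$ is
one of its continuous preimages.

Two classes of $\om$-languages have the \emph{same Borel hierarchy} if, for
every $\alpha\geq1$ and every ${\bf\Gamma}\in\{\bS^0_\alpha,\bP^0_\alpha\}$, one
of them contains a ${\bf\Gamma}$-complete set (respectively, a set in
${\bf\Gamma}$ of rank $\alpha$) exactly when the other does.

Every space $\Sigma^\om$ is computably homeomorphic to $\Can$, so it suffices to
consider $\Sigma^1_1$ subsets of $\Can$. We use the Kleene--Brouwer normal form
\cite{Mos09}. If $L\subseteq\Can$ is $\Sigma^1_1$, one can compute from
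$\sigma\in\{0,1\}^\star$ a linear order $<_\sigma$ on $\{0,\ldots,|\sigma|\}$
such that $<_{\sigma'}$ extends $<_\sigma$ whenever $\sigma\sqsubseteq\sigma'$,
and
\begin{equation}\label{eq:kb}
x\in L\iff \mbox{the order } {<_x}=\textstyle\bigcup_n <_{x[n]}
\mbox{ has an infinite descending sequence.}
\end{equation}

\section{Counter programs with faults}\label{sec:prog}

\begin{definition}
A \emph{program} $P$ consists of finitely many counters and a finite directed
multigraph with an initial vertex. The edges are called \emph{instructions} and
form an alphabet $\Theta$. Each instruction is either a \emph{test} $X{=}0?$, or
an \emph{update} adding $-1$, $0$ or $1$ to each counter. It may also output one
letter.

A test $X{=}0?$ can be executed only when $X$ is zero. An update can always be
executed. If it has to subtract $1$ from a counter equal to zero, that counter
stays at zero, and we say that a \emph{fault} occurs.

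We denote by $\Run(P)\subseteq\Theta^\om$ the closed set of infinite executions
which start at the initial vertex with all counters zero. The output of
$w\in\Run(P)$ is the finite or infinite word $\out(w)$.
\end{definition}

A counter machine is written as a program in the usual way: a branching on $X$
becomes a vertex with two outgoing instructions, the test $X{=}0?$ and the
decrement of $X$. The executions without fault are then the true computations.
The next lemma adapts the construction of \cite{HT14}.

\begin{lemma}\label{lem:aut}
Let $P$ be a program, and let $\mathcal{B}$ be a real time automaton with
$k\geq1$ blind counters over the output alphabet of $P$. Then the set
\[
L(P,\mathcal{B})=\Run(P)^-\cup\{w\in\Run(P)\mid\out(w)\in L(\mathcal{B})\}
\]
is in $\rBL{k}$.
\end{lemma}

\begin{proof}
The automaton chooses one of three branches. The first uses only the finite
control, and accepts the words which are not paths from the initial vertex.

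The second accepts the words in which a test is applied to a positive counter.
It guesses a counter $X$ and a position, and from that position on it applies
the updates of $X$ to its own first counter. On reading a test $X{=}0?$, it may
subtract $1$ and enter an accepting sink. Its counter never exceeds the value of
$X$. The two are equal up to the test if the guessed position is the last one at
which $X$ was zero.

The third branch feeds the output letters to $\mathcal{B}$. On an instruction
without output, it makes a non accepting step that changes nothing. \ep
\end{proof}

Our programs have \emph{main} counters $X_1,\ldots,X_m$, one of which is a
reserve $s$, and \emph{auxiliary} counters. The \emph{level} is the sum of the
main counters. To run a counter machine \emph{on budget} means to use main
counters other than $s$, and to combine each increment with a decrement of $s$
and each decrement with an increment of $s$. Such an instruction preserves the
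level if there is no fault, and raises it by $1$ otherwise.

We also need to output very long words without losing this property. Let
$\varphi$ be one of the functions $z\mapsto2z$ and $z\mapsto2^z$, and put
\[
u_0=1,\qquad u_{n+1}=\varphi(u_n).
\]

\begin{lemma}\label{lem:emit}
For every non empty output word $v$ there is a subprogram $\pr{Emit}(v)$, whose
auxiliary counters are zero at entry and at exit, with the following properties.
If an execution enters it at level $n$ and leaves it at level $n'$, then:
\begin{enumerate}
\item[(a)] no main counter is smaller at exit than at entry;
\item[(b)] the output is $v^z$, where $u_n\leq z\leq u_{n'}$;
\item[(c)] $n'=n$ if and only if no fault has occurred.
\end{enumerate}
From any values of the main counters there is exactly one maximal execution
without fault, and it reaches the exit.
\end{lemma}

\begin{proof}
We write $\inc{X}$ and $\dec{X}$ for increments and decrements. The construct
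$\lp{X}\Pi$ is a vertex from which the test $X{=}0?$ leaves the loop, while
$\dec{X}$ leads through $\Pi$ back to the vertex. If $\Pi$ does not modify $X$,
the number of iterations is the initial value of $X$ plus the number of faults
at this decrement. Define
\[
\begin{array}{ll}
\pr{Double}: & \lp{Z}(\inc{Y};\inc{Y});\quad\lp{Y}\inc{Z}\\
\pr{Halve}:  & \lp{Z}(\dec{Z};\inc{Y});\quad\lp{Y}\inc{Z}\\
\pr{Exp}:    & \lp{Z}\inc{Y'};\quad\inc{Z};\quad\lp{Y'}\pr{Double}\\
\pr{Log}:    & \dec{Z};\quad
               \lp{Z}(\inc{Z};\inc{Z};\pr{Halve};\inc{Y'};\dec{Z});\quad
               \lp{Y'}\inc{Z}.
\end{array}
\]
Let $y$ and $y'$ be the values of $Z$ at entry and at exit. The four procedures
ensure respectively
\[
y'\geq2y,\qquad 2y'\geq y,\qquad y'\geq2^y,\qquad 2^{y'}\geq y,
\]
in each case with equality exactly when there is no fault. This is immediate for
the first three. For $\pr{Log}$, at the head of the first loop we have
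$(Z+1)2^{Y'}\geq y$, with equality exactly when no fault has occurred so far.

Let $(\pr{Up},\pr{Down})$ be $(\pr{Double},\pr{Halve})$ or
$(\pr{Exp},\pr{Log})$, according to $\varphi$. With further auxiliary counters
$\bar X_1,\ldots,\bar X_m$, the subprogram $\pr{Emit}(v)$ is
\[
\begin{array}{l}
\inc{Z};\quad \mbox{for } j=1,\ldots,m:\ \lp{X_j}(\inc{\bar X_j};\pr{Up});\\
\lp{Z}(\mbox{output } v;\inc{Y});\quad\lp{Y}\inc{Z};\\
\mbox{for } j=1,\ldots,m:\ \lp{\bar X_j}(\inc{X_j};\pr{Down});\quad
\dec{Z};\quad Z{=}0?
\end{array}
\]
Property (a) is clear. Let $l$ be the number of calls of $\pr{Up}$, and let
$z_1$ and $z_2$ be the values of $Z$ after the first and the second line. There
are exactly $n'$ calls of $\pr{Down}$, and after them $Z\leq1$. Since $\varphi$
is strictly increasing,
\[
n\leq l\leq n'\qquad\mbox{and}\qquad u_l\leq z_1\leq z\leq z_2\leq u_{n'}.
\]
This gives (b). Each fault makes one of these inequalities strict, and then
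$n'>n$. Without faults the subprogram is deterministic: it raises $Z$ to $u_n$,
lowers it back to $1$, and restores the main counters. This proves (c) and the
last assertion. \ep
\end{proof}

\section{Borel hierarchy of $\om$-languages in $\rBL{1}$}\label{sec:one}

The main step is the following proposition.

\begin{proposition}\label{prop:one}
For every $\Sigma^1_1$ set $L\subseteq\Can$ there is $L'\in\rBL{1}$ such that:
\begin{enumerate}
\item[(a)] $L=g^{-1}(L')$ for some computable, hence continuous, map $g$;
\item[(b)] there are pairwise disjoint $\bP^0_2$ sets $G_k$ and continuous maps
$f_k:G_k\to\Can$, for $k\in\N$, such that $L'\cap G_k=f_k^{-1}(L)$ for all $k$,
and $L'-\bigcup_kG_k$ is $\bD^0_4$.
\end{enumerate}
\end{proposition}

We first describe the idea. A program lists, round after round, larger and
larger parts of the order $<_x$, and the counter of an automaton $\mathcal{B}$
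points to one of its elements. The automaton cannot see faults. However, a fault
enlarges all later numbers so much that the surviving counter values become very
close at the new scale. The lists are arranged so that two close values can move
apart only if one of them meets an accepting transition at no cost. This makes
acceptance simple when there are infinitely many faults.

In this section $\varphi(z)=2^z$, so that
\begin{equation}\label{eq:u}
u_{n+1}\geq2u_n\qquad\mbox{and}\qquad(n+1)u_{n+1}\leq u_{n+2}.
\end{equation}

\paragraph{The program.}
The output alphabet is $\{\td,\ti,\circ,\bullet,\#\}$. The main counters are
$s$, $h$, $p$ and some work counters. Through a computable bijection sending $0$
to $\lambda$, the value of $h$ codes a binary word, called the \emph{history}.
For $t\in\{\circ,\bullet\}$ let
\[
\pr{Item}(t):\quad\pr{Emit}(\td\td);\ \mbox{output } t;\
\lp{p}(\inc{s};\inc{s};\pr{Emit}(\ti);\dec{s}).
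\]

\begin{lemma}\label{lem:item}
Suppose that an execution enters $\pr{Item}(t)$ at level $n$ and leaves it at
level $n'$. Then $n'\geq n$, with equality if and only if there is no fault. The
output is $\td^at\,\ti^b$, with $a\geq2u_n$ and $b\leq n'u_{n'+1}$. If there is
no fault, then $a=2u_n$ and $b$ is $u_{n+1}$ times the initial value of $p$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:emit}, an iteration of the loop preserves the level if it has
no fault, and raises it otherwise. It increases $s$ by at least $1$, so there
are at most $n'$ iterations. Each call of $\pr{Emit}(\ti)$ is left at level at
most $n'+1$. Without faults, these calls take place at level $n+1$. The
statement now follows from Lemma~\ref{lem:emit}. \ep
\end{proof}

The program $P$ first gives $s$ a value $n_0$, to be fixed later. It then
repeats forever the following \emph{round}, where $\sigma$ denotes the history.
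\begin{enumerate}
\item Choose $\sigma'\in\{\sigma,\sigma0,\sigma1\}$ non deterministically.
\item Run on budget a deterministic counter machine for the following task. Let
$r(e)$ be the number of elements below $e$ in $<_{\sigma'}$. For each element
$e$ of $<_\sigma$, in increasing order, put $4r(e)+2$ in $p$ and call
$\pr{Item}(\circ)$, then put $4r(e)+3$ in $p$ and call $\pr{Item}(\bullet)$.
Finally replace the history by $\sigma'$ and empty the work counters.
\item Test that all main counters other than $h$ and $s$ are zero. Increment $s$
and output $\#$.
\end{enumerate}

Rounds are numbered from $0$, and the \emph{level of a round} is the level at
its beginning. A completed round is \emph{exact} if it has no fault, and
\emph{faulty} otherwise. After a round of level $n$, the next round has level
$n+1$ in the first case, and at least $n+2$ in the second.

In both cases the output has the form
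$\td^{a_1}t_1\ti^{b_1}\cdots\td^{a_l}t_l\ti^{b_l}\#$. We call its $j$-th factor
$\td^{a_j}t_j\ti^{b_j}$ an \emph{item}, with \emph{price} $a_1+\cdots+a_j$ and
\emph{gain} $b_j$. The item is \emph{plain} if $t_j=\circ$, and \emph{marked} if
$t_j=\bullet$.

Step 3 ensures that every round begins with empty work counters, even after
faults. So in an exact round of level $n$, the element $e$ with $j$ elements
below it in $<_\sigma$ has the following two items.
\begin{equation}\label{eq:items}
\begin{array}{lll}
\mbox{plain:}  & \mbox{price } (4j+2)u_n,\quad & \mbox{gain } (4r(e)+2)u_{n+1};\\
\mbox{marked:}\quad & \mbox{price } (4j+4)u_n, & \mbox{gain } (4r(e)+3)u_{n+1}.
\end{array}
\end{equation}

\paragraph{The automaton.}
The automaton $\mathcal{B}$ has one blind counter and four states. It starts in
$\pr{wait}$, and its counter changes only where indicated.
\begin{itemize}
\item In $\pr{wait}$ it can stay on every letter, or go to $\pr{gain}$ on
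$\circ$ or $\bullet$.
\item In $\pr{pay}$ it can stay on $\circ$, $\bullet$, $\ti$, and on $\td$ while
subtracting $1$. It can also go to $\pr{gain}$ on $\circ$, or by an accepting
transition on $\bullet$.
\item In $\pr{gain}$ it stays on $\ti$ while adding $1$, and goes to $\pr{done}$
on $\td$.
\item In $\pr{done}$ it stays on every letter other than $\#$.
\item From $\pr{gain}$ and $\pr{done}$ it goes to $\pr{pay}$ on $\#$, either
with no change, or by an accepting transition subtracting $1$, called a
\emph{loss}.
\end{itemize}
Thus a run beginning a round in $\pr{pay}$ with counter $c$ must choose an item
of price $a\leq c$. If its gain is $b$, the run begins the next round with
$c-a+b$, or with $c-a+b-1$ after a loss. A run in $\pr{wait}$ may choose its
first item without paying. A run is accepting if and only if it chooses
infinitely many marked items or makes infinitely many losses.

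We put $L'=L(P,\mathcal{B})$, which is in $\rBL{1}$ by Lemma~\ref{lem:aut}. A
word of $\Run(P)$ with finitely many rounds is not in $L'$. So fix
$w\in\Run(P)$ with infinitely many rounds. Call $(k,c)$ \emph{reachable} if some
run of $\mathcal{B}$ on a prefix of $\out(w)$ begins round $k$ in $\pr{pay}$
with counter $c$.

\begin{lemma}\label{lem:bound}
If $(k,c)$ is reachable and round $k$ has level $n$, then $c<u_{n+1}$.
\end{lemma}

\begin{proof}
We use induction on $k$. No pair $(0,c)$ is reachable. For $k>0$, round $k-1$
has level at most $n-1$, so the counter was smaller than $u_n$ at its beginning.
All its calls of $\pr{Item}$ end at level at most $n-1$, so its gains are at
most $(n-1)u_n$. Hence $c<nu_n\leq u_{n+1}$ by~(\ref{eq:u}). \ep
\end{proof}

\begin{lemma}\label{lem:exact}
Suppose that all rounds from round $k$ on are exact, and let $x$ be the finite
or infinite limit of their histories. Then $w\in L'$ if and only if $x$ is
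infinite and belongs to $L$.
\end{lemma}

\begin{proof}
By~(\ref{eq:items}), the gain of the plain item of an element $e$ is the price
of the plain item of $e$ in the next round. So, while a run keeps choosing the
plain items of $e$, its \emph{surplus} (the counter minus the price) changes
only through losses.

Let $e_0>_xe_1>_x\cdots$ be a descending sequence. A run waits until $e_0$ is
listed in a round $j\geq k$, and chooses its plain item. In later rounds it
keeps to the plain items of $e_l$ until $e_{l+1}$ is listed. It then chooses the
plain item of $e_{l+1}$, which leaves a surplus of at least $4$, and makes a
loss. This run is accepting.

Conversely, take an accepting run. In each late enough round $j$, it chooses an
item of some element $y_j$. If round $j$ has level $n$, then by
Lemma~\ref{lem:bound} the counter at the beginning of round $j+1$ is smaller
than $u_{n+1}+(4r(y_j)+3)u_{n+1}$. This is the price of the marked item of $y_j$
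in round $j+1$. Hence $y_{j+1}\leq_xy_j$, and in case of equality the item
chosen in round $j+1$ is plain. If $(y_j)$ were eventually constant, the run
would choose finitely many marked items. It would also make finitely many
losses, because its surplus is non negative. So $<_x$ has an infinite descending
sequence. Then $x$ is infinite, and $x\in L$ by~(\ref{eq:kb}). \ep
\end{proof}

We turn to the case of infinitely many faulty rounds. Let $F_k(c)$ be the
maximum of $c-a+b$ over the items of round $k$ with price $a\leq c$, where $b$
is the gain of the item. It is undefined if there is no such item. If $F_k(c)$
is defined, then so is $F_k(c+1)$, and
\begin{equation}\label{eq:mono}
F_k(c+1)\geq F_k(c)+1.
\end{equation}
The \emph{orbit} of $(k,c)$ is the sequence given by $c_k=c$ and
$c_{j+1}=F_j(c_j)$. The pair is \emph{alive} if its orbit is defined forever,
and \emph{viable} if it is reachable and alive. All pairs $(j,c_j)$ along the
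orbit of a viable pair are viable. Round $j$ is \emph{free} for an orbit if the
maximum defining $F_j(c_j)$ is attained at a marked item.

\begin{lemma}\label{lem:diff}
Suppose that infinitely many rounds are faulty. If the orbits of two viable
pairs have only finitely many free rounds, then their difference is eventually
constant.
\end{lemma}

\begin{proof}
Consider a faulty round $k$ of level $n$, and a viable pair $(k,c)$. By
Lemma~\ref{lem:bound}, $c<u_{n+1}$. We locate the item at which $F_k(c)$ is
attained, using Lemma~\ref{lem:item}.
\begin{itemize}
\item A call of $\pr{Item}$ which begins after the first fault of the round is
entered at level at least $n+1$. Its price is at least $2u_{n+1}>c$.
\item A call which ends before the first fault has gain at most $nu_{n+1}$. It
leads to a counter smaller than $(n+1)u_{n+1}\leq u_{n+2}$. This is too small
for round $k+1$, whose level is at least $n+2$ and whose prices are therefore at
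least $2u_{n+2}$.
\end{itemize}
Since $(k,c)$ is alive, $F_k(c)$ is attained at the call during which the first
fault occurs. That call does not depend on $c$. Hence a faulty round preserves
the difference of two orbits of viable pairs.

Now choose a faulty round, of level $n$, at which both orbits are defined and
after which neither has a free round. Their difference $D$ at this round
satisfies $|D|<u_{n+1}$, by Lemma~\ref{lem:bound}. We show by induction that all
later rounds preserve $D$. We have just seen this for faulty rounds.

In an exact round of level $n'>n$, consecutive prices differ by $2u_{n'}$, and
consecutive gains increase by at least $u_{n'+1}\geq2u_{n'}$. So, for each
orbit, the maximum is attained at the last item it can afford. As
$|D|<2u_{n'}$, these two items are equal or consecutive. Of two consecutive
items one is marked, and the round would then be free for one of the orbits. So
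the items are equal, and $D$ is preserved. \ep
\end{proof}

\begin{lemma}\label{lem:faulty}
Suppose that infinitely many rounds are faulty. Then $w\in L'$ if and only if at
least one of the following holds.
\begin{enumerate}
\item[(I)] The orbit of some viable pair has infinitely many free rounds.
\item[(II)] There is a viable pair, and for every viable pair $(k,c)$, with
orbit $(c_j)$, there is $j>k$ such that $c_j\geq1$ and $(j,c_j-1)$ is alive.
\end{enumerate}
\end{lemma}

\begin{proof}
Under (I), a run follows the orbit and chooses a marked item in each free round.
Under (II), a run follows an orbit up to such a round $j$, enters that round
with a loss, and starts again from the viable pair $(j,c_j-1)$. Both runs are
accepting.

Conversely, let an accepting run have counter $r_j$ at the beginning of round
$j$, for all large $j$. Then $r_{j+1}\leq F_j(r_j)$, so the pairs $(j,r_j)$ are
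viable by~(\ref{eq:mono}). Let $(c_j)$ be the orbit of one of them. Suppose that
(I) and (II) both fail. By the failure of (II) and by~(\ref{eq:mono}), some
viable pair has an orbit $(m_j)$ such that, for all large $j$, $m_j$ is the
least value alive at round $j$. Thus $m_j\leq r_j\leq c_j$ for large $j$.

By Lemma~\ref{lem:diff}, $c_j-m_j$ is eventually constant. By~(\ref{eq:mono}),
$F_j$ is then a translation on the interval $[m_j,c_j]$. Therefore, for large
$j$,
\[
0\leq r_{j+1}-m_{j+1}\leq F_j(r_j)-F_j(m_j)=r_j-m_j .
\]
So $r_j-m_j$ is eventually constant. From then on the run makes no loss and
chooses an item attaining $F_j(r_j)$ in every round. It follows an orbit and,
being accepting, chooses infinitely many marked items. This gives (I), a
contradiction. \ep
\end{proof}

\noindent{\it End of Proof of Proposition~\ref{prop:one}.}
Let $G_k$ be the set of $w\in\Run(P)$ such that $w$ has infinitely many rounds,
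$k$ is the least index from which all rounds are exact, and the histories from
round $k$ on have an infinite limit $f_k(w)$. The sets $G_k$ are disjoint and
$\bP^0_2$, and $f_k$ is continuous on $G_k$. By Lemma~\ref{lem:exact},
$L'\cap G_k=f_k^{-1}(L)$.

Let $H$ be the $\bP^0_2$ set of $w\in\Run(P)$ with infinitely many faulty
rounds. By Lemmas~\ref{lem:exact} and~\ref{lem:faulty},
\[
L'-\textstyle\bigcup_kG_k=\Run(P)^-\cup\{w\in H\mid\mbox{(I) or (II) holds}\}.
\]
Relative to $H$, and for a fixed pair $(k,c)$, reachability is clopen, being
alive is closed, and having an orbit with infinitely many free rounds is
$\bP^0_2$. So (I) is $\bS^0_3$ and (II) is $\bP^0_3$. This proves (b).

For (a), let $N(\sigma,\sigma')$ be the largest sum of the main counters other
than $s$ during the true computation of step 2. This is a computable function. A
round with history $\sigma$ and choice $\sigma'$ can be executed without fault
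at every level $n\geq N(\sigma,\sigma')$. Take $n_0=N(\lambda,\lambda)$.

Given $x$, let $g(x)$ be the following run without faults. In a round of level
$n$ with history $\sigma=x[l]$, it chooses $\sigma'=x[l+1]$ if $n$ is at least
$N(\sigma,\sigma')$ and $N(\sigma',\sigma')$ for this $\sigma'$. Otherwise it
keeps the history $\sigma$. The level tends to infinity, so $g(x)\in G_0$ and
$f_0(g(x))=x$. The map $g$ is computable, and $L=g^{-1}(L')$. \ep

\medskip
We can now state the result on the Borel hierarchy.

\begin{theorem}\label{thm:borel}
Let $\mathcal{C}$ be a class with
$\rBL{1}\subseteq\mathcal{C}\subseteq\Sigma^1_1$.
\begin{enumerate}
\item[(a)] $\mathcal{C}$ has the same Borel hierarchy as $\Sigma^1_1$. In
particular, the supremum of the ranks of its Borel members is $\gamma^1_2$.
\item[(b)] $\mathcal{C}$ contains a set which is neither Borel nor
$\bS^1_1$-complete if and only if $\Sigma^1_1$ does.
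\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $\alpha\geq4$, and let $L$ and $L'$ be as in
Proposition~\ref{prop:one}. The set $L'$ is the union of a $\bD^0_4$ set and of
the sets $f_k^{-1}(L)$. Its complement is the union of a $\bD^0_4$ set and of
the sets $f_k^{-1}(L^-)$. So if $L$ is $\bS^0_\alpha$ or $\bP^0_\alpha$, then
$L'$ is in the same class. Since $L=g^{-1}(L')$, completeness and having rank
$\alpha$ also pass from $L$ to $L'$.

For $\alpha\leq3$ it suffices to give complete sets. For $\alpha\leq2$ there are
regular ones, and a $\bS^0_3$-complete set in $\rBL{1}$ is given in
\cite{FS14}. For $\bP^0_3$, take the one-state automaton which adds $1$ on the
letter $+$, subtracts $1$ on the letter $-$, and on $\#$ either does nothing or
subtracts $1$ by an accepting transition. Call \emph{height} of a finite word
its number of $+$ minus its number of $-$. A word is accepted if and only if it
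has infinitely many $\#$, and the heights of its prefixes are non negative and
tend to infinity. This condition is $\bP^0_3$. The $\bP^0_3$-complete set
$\{y\in\N^\N\mid y(n)\to\infty\}$ \cite[\S23.A]{Kec95} reduces to it: for each
$n$, move monotonically to height $y(n)$ and write $\#$.

The value of the supremum is then given by \cite{KMS89}.

(b) Suppose that $L$ is neither Borel nor $\bS^1_1$-complete. Then $L'$ is not
Borel. Moreover $L'$ is the preimage of $L$ under a Borel map: use $f_k$ on
$G_k$, and suitable constants on the two remaining Borel pieces. Kechris proved
that an analytic set which is complete for Borel reductions is
$\bS^1_1$-complete \cite{Kec97}. So $L'$ is not $\bS^1_1$-complete. The converse
is trivial. \ep
\end{proof}

The condition in (b) is consistent with ZFC \cite{Fin17}, and it fails under
analytic determinacy \cite{Kec95}.

\section{Borel ranks of $\om$-languages in $\rBL{1}$}\label{sec:ranks}

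Let $\delta^1_2$ be the least ordinal which is not the type of a $\Delta^1_2$
well-order of $\N$. It is much larger than $\om_1^{\mathrm{CK}}$. A relation on
countable ordinals is called $\Pi^1_2$ if it is $\Pi^1_2$ in the codes. We use
the following two results.
\begin{itemize}
\item The ordinal $\gamma^1_2$ is the least strict upper bound of the ordinals
$\min Q$, where $Q$ ranges over the non empty $\Pi^1_2$ subsets of $\om_1$. See
\cite{KMS89}, and Theorem~1.1 of \cite{CSW22} with the comments following it.
\item Louveau's separation theorem \cite{Lou80}: let $\gamma\geq1$ be recursive
in a real $z$. If two $\Sigma^1_1(z)$ sets are separated by a $\bP^0_\gamma$
set, then they are separated by a set with a $\bP^0_\gamma$ code in
$\Delta^1_1(z)$.
\end{itemize}

\begin{theorem}\label{thm:ranks}
Let $\mathcal{C}$ be a class with
$\rBL{1}\subseteq\mathcal{C}\subseteq\Sigma^1_1$, for instance the class of
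context free $\om$-languages.
\begin{enumerate}
\item[(a)] For every non null $\alpha<\delta^1_2$, the class $\mathcal{C}$
contains a $\bS^0_\alpha$-complete set and a $\bP^0_\alpha$-complete set.
\item[(b)] There are cofinally many infinite $\alpha<\gamma^1_2$, with
$\alpha+\alpha<\gamma^1_2$, such that no member of $\mathcal{C}$ has a Borel
rank strictly between $\alpha$ and $\alpha+\alpha$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:borel} we may take $\mathcal{C}=\Sigma^1_1$.

(a) This is a simple application of uniformization. Let $\alpha\geq2$ have a
$\Delta^1_2$ code $z$. By the Novikov--Kond\^o--Addison theorem \cite{Mos09},
some singleton $\{(z,y)\}$ is $\Pi^1_1$. The usual $\bS^0_\alpha$-complete set
$U$ built from $z$ is $\Delta^1_1(z)$. So $\{(z,y)\}\times U$ and
$\{(z,y)\}\times U^-$ are $\Pi^1_1$, and they are respectively
$\bS^0_\alpha$-complete and $\bP^0_\alpha$-complete. Their complements are the
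required sets.

(b) Let $(A_e)_{e\in\N}$ be the standard enumeration of the $\Sigma^1_1$ subsets
of $\Can$, with orders $<^e_x$ as in~(\ref{eq:kb}). For $\delta<\om_1$, let
$C_{e,\delta}$ be the set of $x$ such that $<^e_x$ is a well-order of type less
than $\delta$. These sets increase with $\delta$, are disjoint from $A_e$, and
are uniformly $\Delta^1_1$ in a code of $\delta$. If $A_e$ is Borel, the
boundedness theorem gives $C_{e,\delta}=A_e^-$ for all large $\delta$.

Write $\Sep(e,\gamma,\delta)$ if some $\bP^0_\gamma$ set contains $A_e$ and is
disjoint from $C_{e,\delta}$. By Louveau's theorem, the code of that set can be
taken $\Delta^1_1$ in any codes of $\gamma$ and $\delta$. Since $\Pi^1_1$ is
closed under existential quantification over such reals \cite{Mos09}, $\Sep$ is
$\Pi^1_1$ in the codes.

Fix a non empty $\Pi^1_2$ set $Q_0\subseteq\om_1$. Let $Q$ be the set of
$\delta<\om_1$ for which there is an infinite $\alpha\geq\min Q_0$ such that
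$\alpha+\alpha\leq\delta$ and, for every $e$,
\begin{equation}\label{eq:gap}
\forall\delta'<\om_1\ \Sep(e,\alpha,\delta')\qquad\mbox{or}\qquad
\neg\,\Sep(e,\alpha+\alpha,\delta).
\end{equation}
The condition $\alpha\geq\min Q_0$ says that some $\xi\leq\alpha$ is in $Q_0$.
Quantifiers over ordinals below $\delta$ are number quantifiers in the codes. So
$Q$ is $\Pi^1_2$.

The set $Q$ is not empty. Indeed, for each $e$ choose if possible some
$\gamma_e$ such that $\Sep(e,\gamma_e,\delta')$ holds for all $\delta'$. Take an
infinite countable $\alpha$ above $\min Q_0$ and above all the $\gamma_e$. For
each remaining $e$, the relation $\Sep(e,\alpha+\alpha,\delta)$ fails for all
large $\delta$. Hence every large enough countable $\delta$ is in $Q$.

Now let $\delta=\min Q$, and let $\alpha$ witness that $\delta\in Q$. Then
$\min Q_0\leq\alpha$ and $\alpha+\alpha\leq\delta<\gamma^1_2$. Suppose that
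$A_e$ has rank less than $\alpha+\alpha$. Then $A_e$ is
$\bP^0_{\alpha+\alpha}$, so $\Sep(e,\alpha+\alpha,\delta)$ holds. The first
alternative of~(\ref{eq:gap}), applied to a large $\delta'$, shows that $A_e$ is
$\bP^0_\alpha$. Thus no rank lies strictly between $\alpha$ and
$\alpha+\alpha$. Finally, the ordinals $\min Q_0$ are cofinal in $\gamma^1_2$.
\ep
\end{proof}

\section{Wadge hierarchy of $\om$-languages in $\rBL{2}$ and $\BL{1}$}
\label{sec:wadge}

\begin{definition}[Wadge \cite{Wad83}]
For $A\subseteq X^\om$ and $B\subseteq Y^\om$, we write $A\leq_WB$ if
$A=f^{-1}(B)$ for some continuous $f:X^\om\to Y^\om$. We write $A\equiv_WB$ if
$A\leq_WB$ and $B\leq_WA$. The classes of $\equiv_W$ are the \emph{Wadge
degrees}.
\end{definition}

In the game $W(A,B)$, Player 1 writes $a\in X^\om$ letter by letter, and
Player 2 answers each letter with a finite, possibly empty, word over $Y$.
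Player 2 wins if he produces an infinite word $b$, and $a\in A\iff b\in B$. For
arbitrary sets, $A\leq_WB$ holds exactly when Player 2 has a winning strategy.

\begin{theorem}\label{thm:wadge}
\begin{enumerate}
\item[(a)] Every $\Sigma^1_1$ set is Wadge equivalent to a member of $\rBL{2}$.
\item[(b)] There is a $\Delta^1_1$ set of Borel rank $\om$ which is Wadge
equivalent to no member of $\BL{1}$.
\end{enumerate}
Hence $\rBL{k}$, and likewise $\BL{k}$, has the same Wadge degrees as
$\Sigma^1_1$ if and only if $k\geq2$.
\end{theorem}

For (a), we use the second counter to reject all runs with a fault.

\begin{lemma}\label{lem:two}
For every $\Sigma^1_1$ set $L\subseteq\Can$ there are a continuous injection
$f:\Can\to\Theta^\om$ and an open set $O$ disjoint from its range, such that
$O\cup f(L)$ is in $\rBL{2}$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:one}(a), $L=g^{-1}(L(\mathcal{A}))$, where $g$ is
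computable and $\mathcal{A}$ is real time with one blind counter. Let $M$ be a
deterministic counter machine which, on every input $x$, reads all letters of
$x$ and outputs $g(x)$. Each step performs at most one counter operation and
outputs at most one letter. In a program, the reading of an input letter is
represented by a choice between two instructions.

We now take $\varphi(z)=2z$, so that $u_n=2^n$. Let $a,\bar a,b,\bar b$ be four
new output letters. The program $P$ outputs $bb$, and then repeats forever the
\emph{cycle}
\[
\inc{s};\quad\mbox{one step of $M$, on budget};\quad
\pr{Emit}(\bar b\,a\,a);\quad\pr{Emit}(\bar a\,b\,\bar a\,b).
\]
Cycles are numbered from $1$. The automaton $\mathcal{B}$ has two blind counters
$c_1$ and $c_2$. On the letters output by $M$, it simulates $\mathcal{A}$ with
the counter $c_1$. The letters $a$ and $\bar a$ add $1$ and $-1$ to $c_1$, and
the letters $b$ and $\bar b$ add $1$ and $-1$ to $c_2$. The transitions on these
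four letters are not accepting and do not change the state.

The increment of $s$ pays for the next step of $M$. So each $x$ determines a run
$f(x)$ without faults, and every infinite run without faults has this form. The
map $f$ is continuous and injective. In $f(x)$, both calls of $\pr{Emit}$ in
cycle $t$ take place at level $t$. By induction, $c_2=2^t$ before them. The
first call empties $c_2$ and adds $2^{t+1}$ to $c_1$, and the second moves these
$2^{t+1}$ units to $c_2$. They neither block $\mathcal{B}$ nor change $c_1$ in
total. Hence $\mathcal{B}$ accepts $\out(f(x))$ if and only if $\mathcal{A}$
accepts $g(x)$, that is, if and only if $x\in L$.

Now let $w\in\Run(P)$ contain a fault, and suppose that $\mathcal{B}$ accepts
$\out(w)$. Then $w$ has infinitely many cycles. In an accepting run, let $T_t$
be the value of $c_1+c_2$ at the beginning of cycle $t$. Let $z_t$ be the number
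of copies of $\bar b\,a\,a$ in that cycle. Each copy takes a unit from $c_2$, so
$z_t\leq T_t$. The sum $c_1+c_2$ grows by at most $1$ on the step of $M$, by
$z_t$ during the first call, and not at all during the second. Thus $T_1=2$ and
$T_{t+1}\leq2T_t+1$, which gives
\[
z_t\leq T_t\leq3\cdot2^{t-1}-1<2^{t+1}.
\]
But in every cycle $t$ after the one containing the first fault, the first call
is entered at level at least $t+1$. Then $z_t\geq2^{t+1}$ by
Lemma~\ref{lem:emit}, a contradiction.

Therefore $L(P,\mathcal{B})=O\cup f(L)$ with $O=\Run(P)^-$, and
Lemma~\ref{lem:aut} applies. \ep
\end{proof}

Call a set \emph{simple} if it is a finite Boolean combination of open sets. The
next lemma plays the role of the identity $\emptyset+L\equiv_WL$, which is used
in \cite{Fin06} for non self dual Borel sets of infinite degree. We give a
direct proof, valid for arbitrary sets.

\begin{lemma}\label{lem:absorb}
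Let $L\subseteq\Can$ be a set which is not simple, let $f:\Can\to\Theta^\om$ be
a continuous injection, and let $O$ be open and disjoint from its range. Then
$O\cup f(L)\equiv_WL$.
\end{lemma}

\begin{proof}
We first recall why $E\leq_WA$ whenever $E$ is simple and $A$ is not. Let $D_0$
be the whole space, and let
$D_{n+1}=\overline{D_n\cap A}\cap\overline{D_n-A}$. On $D_n-D_{n+1}$, the set
$A$ agrees with the closed set $\overline{D_n\cap A}$. Since $A$ is not simple,
no $D_n$ is empty.

Let $E$ be a Boolean combination of $m$ open sets. In $W(E,A)$, Player 2 can
maintain a guess about membership in $E$ which changes at most $m$ times and is
eventually correct. He starts writing a point of $D_m$ whose membership in $A$
agrees with his guess. At the $j$-th change, he switches to a point of $D_{m-j}$
which extends what he has written and agrees with the new guess. The definition
of the sets $D_n$ makes these choices possible, and he wins.

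Put $B=O\cup f(L)$. Then $f$ reduces $L$ to $B$. For the converse, note that $f$
is a homeomorphism onto a closed set. If $v$ is a prefix of some $f(x)$, let
$\pi(v)$ be the longest common prefix of all such $x$. In $W(B,L)$, let $v$ be
the word written so far by Player 1. Player 2 extends his own word to $\pi(v)$,
as long as $\pi(v)$ is defined and $\pi(v)^{-1}L$ is not simple.

If this goes on forever, the two players write $f(x)$ and $x$ for some $x$, and
Player 2 wins. Otherwise, consider the first $v$ at which it fails. Then
$v^{-1}B$ is simple, because $O$ is open and $f$ maps simple sets to simple
sets. The word $\sigma$ written so far by Player 2 is such that $\sigma^{-1}L$
is not simple. So he can continue with a winning strategy in
$W(v^{-1}B,\sigma^{-1}L)$. \ep
\end{proof}

The lower bound rests on a finiteness property of automata with one blind
counter. Here $\lambda$-transitions are allowed.

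\begin{lemma}\label{lem:dickson}
Let $L\subseteq\Sigma^\om$ be in $\BL{1}$, and let $R\subseteq\Sigma^\star$
satisfy $R\Sigma^\star=R$. There is a map $\rho:R\to R$ with finite range such
that
\[
L\cap R\Sigma^\om=\bigcup_{v\in R}v\cdot\bigl(\rho(v)^{-1}L\bigr).
\]
\end{lemma}

\begin{proof}
Fix an automaton for $L$. Let $K_v$ be the set of states it can reach by reading
$v$. For $q\in K_v$, let $\mu_v(q)\in\N\cup\{\infty\}$ be the supremum of the
counter values with which it can do so. Write $v\preceq v'$ if $K_v=K_{v'}$ and
$\mu_v\leq\mu_{v'}$ coordinatewise. As the counter is blind, $v\preceq v'$
implies $v^{-1}L\subseteq v'^{-1}L$. By Dickson's lemma, $\preceq$ is a well
quasi-order. So there is $\rho:R\to R$ with finite range such that
$\rho(v)\preceq v$ for all $v\in R$. This gives the inclusion from right to
left.

Let $x\in L$ have a prefix in $R$, and fix an accepting run on $x$. Among the
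configurations occurring after that prefix has been read, choose one, $(q,c)$,
with the least counter. Write $x=vy$, where $v\in R$ is the input read at that
point. Subtracting $c$ from all later counter values gives an accepting run on
$y$ from $(q,0)$. Since $q\in K_v=K_{\rho(v)}$, we obtain $y\in\rho(v)^{-1}L$.
\ep
\end{proof}

\noindent{\it End of Proof of Theorem~\ref{thm:wadge}.}
(a) A simple set is Wadge equivalent to a regular $\om$-language
\cite{Wag79,Sel98}. For every other $\Sigma^1_1$ set, apply
Lemmas~\ref{lem:two} and~\ref{lem:absorb}.

(b) For $n\geq1$, let $S_n\subseteq\Can$ be the usual $\bS^0_n$-complete set,
which is $\Sigma^0_n$ uniformly in $n$. The set
\[
S=\bigcup_{n\geq1}0^n1\cdot S_n
\]
is $\Delta^1_1$ and has Borel rank $\om$. Suppose that $L\in\BL{1}$ and that
$L=f^{-1}(S)$, with $f$ continuous. Let $R$ be the set of words $v$ such that
$v^{-1}L$ has finite Borel rank. Then $R\Sigma^\star=R$.

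If $x\in L$, then $f(x)$ begins with some $0^n1$. By continuity, $x$ has a
prefix $v$ all of whose extensions have images beginning with $0^n1$. Then
$v^{-1}L$ is $\bS^0_n$, so $v\in R$. Hence $L\subseteq R\Sigma^\om$. By
Lemma~\ref{lem:dickson}, $L$ is a countable union of sets whose ranks have a
common finite bound. So $L$ has finite rank, and $S\not\leq_WL$. \ep

\begin{remark}
By \cite{Fin06}, the degree of $S$ contains the $\om$-language of a real time
automaton with one counter and zero tests. Thus zero tests can be removed from
the theorem of \cite{Fin06} on the Borel hierarchy, but not from its theorem on
the Wadge hierarchy.
\end{remark}

\section{Concluding remarks}

The least number of blind counters giving the complexity of Turing machines is
one for the Borel hierarchy and two for the Wadge hierarchy. The two cases
differ at one point. A single counter reaches infinitely often a value below
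which it never falls again, and at such a moment the rest of the run needs
nothing from the past except the state. With two counters these moments need not
coincide.

Two descriptions remain incomplete. We have not determined exactly which Wadge
degrees occur in $\BL{1}$: Proposition~\ref{prop:one} provides many of them, and
Lemma~\ref{lem:dickson} excludes others. Nor have we characterized the ordinals
between $\delta^1_2$ and $\gamma^1_2$ which are Borel ranks of $\Sigma^1_1$
sets.

\end{document}
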